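\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remarks}{Remark}

\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\PP{\mathbb P}
\newcommand\NN{\mathfrak N}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\stick}{{{\ensuremath \mspace{2mu}\mid\mspace{-12mu} {\raise0.6em\hbox{$\bullet$}}}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{Col}
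\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pl}{P\ell}

\title{The strongest transformations may fail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Rinot and Zhang showed that, for $\mu$ regular, the stick principle at $\mu^+$ yields a very strong transformation of $[\mu^+]^2$, and with it Shelah's coloring principle $\pr_1(\mu^+,\mu^+,\mu^+,\mu)$. We strengthen the conclusion of their theorem, and derive it also from $\mathfrak b_\mu=\mu^+$.

Our main result is that these principles are not theorems of $\zfc$. For every regular uncountable $\mu$ below a supercompact cardinal, $\pr_1(\mu^+,\mu^+,2,\mu)$ fails in some ${<}\mu$-directed-closed forcing extension. This answers Shelah's questions about $\mu=\aleph_1$ and about inaccessible $\mu$.
\end{abstract}
\maketitle

\section{Introduction}
In what follows, $\mu$ is always an infinite regular cardinal. We study two anti-Ramsey principles at $\kappa=\mu^+$, with the last parameter $\chi$ as large as possible, that is, $\chi=\mu$.

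\begin{defn}[Shelah, \cite{She88}]
$\pr_1(\kappa,\kappa,\theta,\chi)$ holds iff some $c:[\kappa]^2\to\theta$ has the following property. Whenever $\sigma<\chi$, $\mathcal A\s[\kappa]^\sigma$ consists of $\kappa$ many pairwise disjoint sets, and $\tau<\theta$, there is $(a,b)\in[\mathcal A]^2$ with $c[a\times b]=\{\tau\}$.
\end{defn}

\begin{defn}[Rinot and Zhang, \cite{RZa}]
Let $\Gamma\s\kappa$ be stationary. $\pl_2(\kappa,\Gamma,\chi)$ holds iff some $\mathbf t:[\kappa]^2\to[\kappa]^2$ has these two properties:
\begin{itemize}
\item $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$ implies $\alpha^*\le\alpha<\beta^*\le\beta$;
\item whenever $\sigma<\chi$ and $\mathcal A\s[\kappa]^\sigma$ consists of $\kappa$ many pairwise disjoint sets, there is a club $D\s\kappa$ such that each $(\alpha^*,\beta^*)\in[\Gamma\cap D]^2$ is the constant value of $\mathbf t$ on $a\times b$ for some $(a,b)\in[\mathcal A]^2$.
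\end{itemize}
\end{defn}

For every regular $\chi<\mu$, $\pr_1(\mu^+,\mu^+,\mu^+,\chi)$ is a theorem of $\zfc$ \cite{She97,Rin14}. As for $\chi=\mu$, Galvin \cite{Gal80} showed that the case $\mu=\aleph_0$ is independent. Shelah \cite{She97,She19} asked whether $\pr_1(\mu^+,\mu^+,\mu^+,\mu)$ holds for $\mu=\aleph_1$, and whether it holds for $\mu$ inaccessible.

The progress on these questions has consisted of sufficient conditions. The main theorem of \cite{RZa} derives $\pl_2(\mu^+,E^{\mu^+}_\mu,\mu)$, and hence the coloring, from $\stick(\mu^+)$. For uncountable $\mu$, Shelah \cite{She21} obtained the coloring from a nonreflecting stationary subset of $E^{\mu^+}_{<\mu}$, and Rinot and Zhang \cite{RZb} obtained it from $\square(\mu^+)$. In unpublished work reported in \cite{RZb}, Todor\v{c}evi\'c derived a weak form of $\pr_1(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$ from $\ch$.

We begin by enlarging $E^{\mu^+}_\mu$ to all of $\mu^+$, and adding a new sufficient condition:

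\begin{thma}
The principles $\pl_2(\mu^+,\mu^+,\mu)$ and $\pr_1(\mu^+,\mu^+,\mu,\mu)$ are equivalent. They follow from each of:
\begin{enumerate}
\item $\stick(\mu^+)$;
\item $\mathfrak b_\mu=\mu^+$;
\item $\mu>\aleph_0$ and $\square(\mu^+)$;
\item $\mu>\aleph_0$ and some stationary subset of $E^{\mu^+}_{<\mu}$ does not reflect.
\end{enumerate}
\end{thma}
\begin{remarks}
The colorings in Clauses (1), (3) and (4) come from the papers just cited. The coloring in Clause~(2) is due to Todor\v{c}evi\'c \cite{Tod89} when $\mu=\aleph_0$, and is new for $\mu>\aleph_0$.
\end{remarks}

One would like to have Theorem~A for all uncountable $\mu$ with no hypothesis at all. Our main result shows that this is impossible, even with two colors:

\begin{thmb}
Suppose that $\mu$ is uncountable and $\kappa>\mu$ is supercompact. In some ${<}\mu$-directed-closed forcing extension, $\mu^{<\mu}=\mu$, $\kappa=\mu^+$, and every $c:[\mu^+]^2\to2$ satisfies one of the following:
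\begin{enumerate}
\item there is a cofinal $H\s\mu^+$ such that $c$ is constantly $0$ on $[H]^2$;
\item there are a cofinal $A\s\mu^+$ and a family $\mathcal B\s[\mu^+]^{<\mu}$ of $\mu^+$ many pairwise disjoint nonempty sets such that $1\in c[\{\alpha\}\times b]$ for all $\alpha\in A$ and $b\in\mathcal B$ with $\alpha<\min(b)$.
\end{enumerate}
In this extension, $\pr_1(\mu^+,\mu^+,2,\mu)$ fails, and $\pl_2(\mu^+,\Gamma,\mu)$ fails for every stationary $\Gamma$.
\end{thmb}
\begin{remarks}
The dichotomy is the analogue at $\mu^+$ of the relation $\omega_1\to(\omega_1,(\omega_1;\operatorname{fin}\omega_1))^2$, proved consistent by Todor\v{c}evi\'c \cite{Tod83}. Some large cardinal is needed, because the failure of $\square(\mu^+)$ makes $\mu^+$ weakly compact in $L$ (see \cite{RZb}). We do not determine the exact consistency strength.
\end{remarks}

Both of Shelah's questions therefore have a negative answer:

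\begin{thmc}
If $\zfc$ is consistent with a supercompact cardinal, then it is consistent with each of:
\begin{enumerate}
\item $\ch$ holds and $\pr_1(\aleph_2,\aleph_2,2,\aleph_1)$ fails;
\item $\pr_1(\mu^+,\mu^+,2,\mu)$ fails for some strongly inaccessible $\mu$.
\end{enumerate}
\end{thmc}

The forcing for Theorem~B collapses $\kappa$ to $\mu^+$ and adds homogeneous sets in $\kappa^+$ stages. The difficulty is to preserve $\kappa$ through limit stages. The points of the homogeneous set added at a given stage will be heights of side conditions for the earlier stages. However, such a point may not be the height of a side condition for a later stage that knows about the given one. As a result, when two conditions are amalgamated, the demands of different stages arise at different heights, and they can be met one at a time, from the bottom up.

Several ingredients are borrowed. Models as side conditions go back to Todor\v{c}evi\'c (see \cite{Tod89}). Collapsing a large cardinal during the iteration, and amalgamating conditions by a back-and-forth argument, is the method of Laver and Shelah \cite{LS81}. Side conditions that are active only up to a given stage appear in \cite{AM15}, and with countable conditions in \cite{AG18}. Our models are those of Magidor \cite{Mag71}, used as side conditions in \cite{MV21}, and our master conditions are strongly generic in the sense of Mitchell \cite{Mit09}.

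\subsection{Organization of this paper}
Sections \ref{sec:transform} and \ref{sec:bounding} contain the proof of Theorem~A.

Section~\ref{sec:models} introduces the side conditions, and Section~\ref{sec:forcing} defines the forcing.

Section~\ref{sec:generic} is the heart of the paper. It shows that the side conditions give generic conditions.

Section~\ref{sec:extension} derives Theorems B and C.

\subsection{Notation and conventions}
For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. If $\mathcal A$ is a set of ordinals or a family of such sets, $[\mathcal A]^2$ is the set of pairs $(a,b)$ from $\mathcal A$ with $a<b$. Otherwise, $[\kappa]^\sigma$ is the family of subsets of $\kappa$ of order-type $\sigma$, and $[\kappa]^{<\mu}$ is the family of those of size less than $\mu$. We write $E^\kappa_\mu:=\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$, and similarly $E^\kappa_{<\mu}$.

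$\stick(\mu^+)$ says that there are $\mu^+$ many subsets of $\mu^+$ of size $\mu$ such that every cofinal subset of $\mu^+$ includes one of them. The cardinal $\mathfrak b_\mu$ is the least size of a subset of ${}^\mu\mu$ that is unbounded under eventual domination.

From now on, \emph{inaccessible} means strongly inaccessible, and $\gamma^\dagger$ is the least inaccessible above $\gamma$. In a forcing poset, $q\le p$ means that $q$ is stronger. A condition is \emph{$(M,\PP)$-generic} iff $D\cap M$ is predense below it for every dense open $D\s\PP$ in $M$. Statement numbers in \cite{RZa} refer to the preprint of April 2021.

\section{From colorings to transformations}\label{sec:transform}

\begin{fact}[see \cite{Tod07}]\label{coherent}
There are injections $\varrho_\beta:\beta\to\mu$, for $\beta<\mu^+$, such that $|\{\alpha<\beta\mid\varrho_\beta(\alpha)\ne\varrho_{\beta'}(\alpha)\}|<\mu$ whenever $\beta<\beta'<\mu^+$.
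\end{fact}

We fix such injections for this section and the next. The following is essentially \cite[Lemma~4.2]{RZa}.

\begin{lemma}\label{dense}
Suppose that $c$ witnesses $\pr_1(\mu^+,\mu^+,\theta,\mu)$, that $\tau<\theta$, and that $\mathcal A\s[\mu^+]^{<\mu}$ consists of $\mu^+$ many pairwise disjoint nonempty sets. Then there is $\gamma<\mu^+$ such that, for every $b\in[\mu^+\setminus\gamma]^{<\mu}$, some $a\in\mathcal A\cap\mathcal P(\gamma)$ satisfies $c[a\times b]\s\{\tau\}$.
\end{lemma}
\begin{proof}
Otherwise, for each $\gamma$, choose a counterexample $b_\gamma$ and some $a_\gamma\in\mathcal A$ with $\min(a_\gamma)\ge\gamma$. Put $x_\gamma:=a_\gamma\cup b_\gamma$. Find a cofinal $\Gamma\s\mu^+$ on which $\otp(x_\gamma)$ is constant, and such that $x_\gamma\s\gamma'$ for all $(\gamma,\gamma')\in[\Gamma]^2$. For some such pair, $c[x_\gamma\times x_{\gamma'}]=\{\tau\}$. Then $a_\gamma$ contradicts the choice of $b_{\gamma'}$.
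\end{proof}

\begin{thm}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item $\pl_2(\mu^+,\mu^+,\mu)$;
\item $\pl_2(\mu^+,\Gamma,\mu)$ for some stationary $\Gamma\s\mu^+$;
\item $\pr_1(\mu^+,\mu^+,\mu,\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Given (2), split $\Gamma$ into $\mu$ many stationary sets, and color $(\alpha,\beta)$ by the piece, if any, containing the second coordinate of $\mathbf t(\alpha,\beta)$. This gives (3).

Now let $c$ witness (3), and view its range as $\mu\times\mu$. For $2\le\delta<\mu^+$, fix a surjection $\psi_\delta:\mu\to[\delta]^2$. Given $\alpha<\beta$, let $(j,i):=c(\alpha,\beta)$. If $\varrho_\beta(\delta)=j$ for some (necessarily unique) $\delta\ge2$, and $(\alpha^*,\beta^*):=\psi_\delta(i)$ satisfies $\alpha^*\le\alpha<\beta^*$, put $\mathbf t(\alpha,\beta):=(\alpha^*,\beta^*)$. In all other cases, put $\mathbf t(\alpha,\beta):=(\alpha,\beta)$.

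Let $\mathcal A$ be as in the definition of $\pl_2$. For $\epsilon<\mu^+$ and $\tau\in\mu\times\mu$, let $\gamma(\epsilon,\tau)$ be given by Lemma~\ref{dense} for $\tau$ and $\{a\in\mathcal A\mid\min(a)>\epsilon\}$. Let $D$ be the club of all $\beta^*$ such that $\gamma(\epsilon,\tau)<\beta^*$ for all $\epsilon<\beta^*$ and all $\tau$.

Suppose that $\alpha^*<\beta^*\in D$. Pick $b\in\mathcal A$ with $\min(b)>\beta^*+\mu$. Since $|b|<\mu$, Fact~\ref{coherent} provides $\delta\in(\beta^*,\beta^*+\mu)$ and $j<\mu$ with $\varrho_\beta(\delta)=j$ for all $\beta\in b$. Choose $i$ with $\psi_\delta(i)=(\alpha^*,\beta^*)$. As $\beta^*\in D$, there is $a\in\mathcal A$ with $a\s(\alpha^*,\beta^*)$ and $c[a\times b]=\{(j,i)\}$. Then $\mathbf t[a\times b]=\{(\alpha^*,\beta^*)\}$.
\end{proof}

\section{The bounding number}\label{sec:bounding}

\begin{fact}[Cummings and Shelah, \cite{CS95}]\label{clubb}
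If $\mu$ is uncountable, then $\mathfrak b_\mu$ is also the least size of a subset of ${}^\mu\mu$ that is unbounded modulo the club filter.
\end{fact}

\begin{thm}\label{bthm}
If $\mu$ is uncountable and $\mathfrak b_\mu=\mu^+$, then $\pr_1(\mu^+,\mu^+,\mu^+,\mu)$ holds.
\end{thm}
\begin{proof}
By Fact~\ref{clubb}, fix $\langle g_\gamma\mid\gamma<\mu^+\rangle$ in ${}^\mu\mu$ such that, for every $h\in{}^\mu\mu$, the set $\{j<\mu\mid h(j)<g_\gamma(j)\}$ is stationary for some $\gamma$. For each $\beta<\mu^+$, use a diagonal intersection to get a club $K_\beta\s\mu$ with $0\in K_\beta$ such that, for every $\gamma<\beta$, all large enough $j\in K_\beta$ satisfy $g_\gamma[j]\s j$. For $\alpha<\beta<\mu^+$, define
\begin{align*}
j(\alpha,\beta)&:=\max(K_\beta\cap(\varrho_\beta(\alpha)+1)),\\
v(\alpha,\beta)&:=\min(\{\xi\in(\alpha,\beta)\mid\varrho_\beta(\xi)<j(\alpha,\beta)\}\cup\{\beta\}).
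\end{align*}
Fix $\psi:\mu^+\to\mu^+$ all of whose fibers meet $E^{\mu^+}_\mu$ in a stationary set. We show that $\psi\circ v$ is a witness.

Let $\mathcal A$ and $\tau$ be given. Choose $\delta\in E^{\mu^+}_\mu$ with $\psi(\delta)=\tau$ and $\sup\{\min(a)\mid a\in\mathcal A\cap\mathcal P(\delta)\}=\delta$. For each $j<\mu$, the set $\varrho_\delta^{-1}[j]$ is bounded in $\delta$, so we may pick $a_j\in\mathcal A\cap\mathcal P(\delta)$ above it. Put $h(j):=\sup(\varrho_\delta[a_j])$. Fix $\gamma$ such that $T:=\{j<\mu\mid h(j)<g_\gamma(j)\}$ is stationary, and fix $b\in\mathcal A$ with $\min(b)>\max\{\gamma,\delta\}$.

As $|b|<\mu$, there is $j_0<\mu$ such that, for every $\beta\in b$:
\begin{itemize}
\item $\varrho_\beta(\delta)<j_0$;
\item if $\xi<\delta$ and $\varrho_\beta(\xi)\neq\varrho_\delta(\xi)$, then both values are below $j_0$;
\item $g_\gamma[j]\s j$ for all $j\in K_\beta\setminus j_0$.
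\end{itemize}
Pick $j\ge j_0$ in $T\cap\bigcap_{\beta\in b}K_\beta$, and let $(\alpha,\beta)\in a_j\times b$. Then
$$j\le\varrho_\beta(\alpha)=\varrho_\delta(\alpha)<g_\gamma(j)<\min(K_\beta\setminus(j+1)),$$
so $j(\alpha,\beta)=j$. Every $\xi\in(\alpha,\delta)$ has $\varrho_\beta(\xi)=\varrho_\delta(\xi)\ge j$, whereas $\varrho_\beta(\delta)<j$. Hence $v(\alpha,\beta)=\delta$, and $\psi\circ v$ is constantly $\tau$ on $a_j\times b$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{equiv}, it is enough that each clause implies $\pr_1(\mu^+,\mu^+,\mu^+,\mu)$. For Clause~(2), use Theorem~\ref{bthm} if $\mu>\aleph_0$ and \cite{Tod89} if $\mu=\aleph_0$. For Clauses (1), (3) and (4), this is \cite[Theorem~A]{RZa}, \cite[Theorem~A]{RZb} and the main theorem of \cite{She21}, respectively.
\end{proof}

\section{Models and promises}\label{sec:models}
From here until the end of the proof of Theorem~\ref{homog}, $\mu$ is uncountable, $\kappa>\mu$ is supercompact, and $2^\kappa=\kappa^+$. For $\xi<\kappa^+$, let $\theta_\xi:=(\beth_{\kappa+\omega\cdot(\xi+1)})^+$, and fix a surjection $e_\xi:\kappa\to\xi+1$.

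By recursion on $\xi<\kappa^+$, we shall define a poset $\PP_\xi\s H(\kappa^+)$ and a $\PP_\xi$-name $\dot c_\xi\in H(\kappa^+)$. These are specified in Section~\ref{sec:forcing}. Once they are defined, we choose a set $B_\xi\s\kappa$ that codes, in the usual way, the element
$$(\mu,\ \xi,\ e_\xi,\ \dot c_\xi,\ \langle B_\zeta\mid\zeta<\xi\rangle)$$
of $H(\kappa^+)$. The set $B_\xi$ determines the following collection of models.

\begin{defn}
$\mathcal S_\xi$ is the set of all $N\prec H(\theta_\xi)$ such that:
\begin{itemize}
\item $\kappa,B_\xi\in N$;
\item $\lambda_N:=N\cap\kappa$ is an inaccessible cardinal below $\kappa$, called the \emph{height} of $N$;
\item the transitive collapse of $N$ is $H(\bar\theta)$ for some regular $\bar\theta$.
\end{itemize}
For $N\in\mathcal S_\xi$ and $\zeta\in N\cap(\xi+1)$, write $N_\zeta:=N\cap H(\theta_\zeta)$.
\end{defn}

The poset $\PP_\xi$ and the sequence $\langle\mathcal S_\zeta\mid\zeta<\xi\rangle$ will be definable in $H(\theta_\xi)$ from $\kappa$ and $B_\xi$. So they belong to every model in $\mathcal S_\xi$.

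\begin{lemma}\label{models}
Every element of $H(\theta_\xi)$ belongs to some model in $\mathcal S_\xi$. Moreover, if $N\in\mathcal S_\xi$ has height $\lambda$, then:
\begin{enumerate}
\item $V_\lambda\s N$, ${}^{<\lambda}N\s N$, $|N|<\lambda^\dagger$, and elements of $N$ of size ${<}\kappa$ are subsets of $N$;
\item if $Y\in N$ and $X\s Y\cap N$, then $X=X^*\cap N$ for a unique $X^*\s Y$ in $N$;
\item $N\cap(\xi+1)=e_\xi[\lambda]$, and for every $\zeta$ in this set, $N_\zeta\in\mathcal S_\zeta$ and $\mathcal S_\zeta\cap N=\mathcal S_\zeta\cap N_\zeta$;
\item every other model in $\mathcal S_\xi$ of height $\lambda$ is isomorphic to $N$, by a map fixing $\kappa$, $B_\xi$ and all ordinals below $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is Magidor's argument \cite{Mag71}: if $j$ witnesses that $\kappa$ is $|H(\theta_\xi)|$-supercompact and $A\in H(\theta_\xi)$, then $j(A)\in j[H(\theta_\xi)]\in j(\mathcal S_\xi)$.

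Let $\pi:H(\bar\theta)\to N$ be the inverse of the collapse. Its critical point is $\lambda$, $\pi(\lambda)=\kappa$, and $\pi(B_\xi\cap\lambda)=B_\xi$. Clause~(3) follows from elementarity and the inclusion $\mathcal S_\zeta\s H(\theta_\zeta)$. Since $H(\bar\theta)$ computes power sets correctly,
$$\bar\theta=(\beth_{\lambda+\omega\cdot\otp(e_\xi[\lambda])})^+.$$
This gives (4) and $|N|<\lambda^\dagger$. The rest of (1) holds because $H(\bar\theta)$ includes $V_\lambda$ and is closed under ${<}\lambda$-sequences. For (2), take $X^*:=\pi(\pi^{-1}[X])$.
\end{proof}

\begin{defn}
A \emph{cell} is a pair $(\lambda_N,\xi)$ with $N\in\mathcal S_\xi$. Its \emph{height} is $\lambda_N$, its \emph{column} is $\xi$, and its \emph{subcells} are the cells $(\lambda_N,\zeta)$ for $\zeta\in N\cap\xi$. For a set $Z$ of cells, $Z\restriction\delta$ consists of the cells of $Z$ in columns below $\delta$. We say that:
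\begin{itemize}
\item $Z$ is \emph{null in column $\xi$} iff there is $A\in H(\kappa^+)$ such that $(\lambda_N,\xi)\notin Z$ whenever $A\in N\in\mathcal S_\xi$;
\item $Z$ is \emph{null below} the cell $(\lambda_N,\xi)$, where $N\in\mathcal S_\xi$, iff there is $A\in N\cap H(\kappa^+)$ such that $(\lambda_{N'},\xi)\notin Z$ whenever $A\in N'\in\mathcal S_\xi\cap N$.
\end{itemize}
\end{defn}

These notions depend only on the cell, and not on $N$. For subcells, this is Lemma~\ref{models}(3). For nullity, note that an isomorphism $\Psi$ as in Lemma~\ref{models}(4) sends each $N'\in\mathcal S_\xi\cap N$ to $\Psi[N']$, which is a member of $\mathcal S_\xi$ of the same height.

Combining witnesses into one sequence, we see that nullity in a column is preserved by unions of fewer than $\kappa$ sets, and that nullity below $(\gamma,\xi)$ is preserved by unions of fewer than $\gamma$ sets. The latter property depends only on $\{\gamma'<\gamma\mid(\gamma',\xi)\in Z\}$, and it holds if this set is bounded in $\gamma$.

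\begin{defn}
A \emph{promise over $\delta$} is a set $Z$ of cells in columns below $\delta$ that is null in every column and has fewer than $\gamma^\dagger$ cells of each height $\gamma$.

The \emph{tail} of $M\in\mathcal S_\delta$, denoted $T_M$, is the set of all cells of height ${\ge}\lambda_M$ that belong to some promise $Z\in M$ over $\delta$.
\end{defn}

Note that every promise belongs to $H(\kappa^+)$.

\begin{lemma}\label{tails}
Let $M\in\mathcal S_\delta$ have height $\lambda$.
\begin{enumerate}
\item Let $Z\in M$ be a promise over $\delta$. Then all cells of $Z$ of height ${<}\lambda$ are in $M$. Also, for every $\xi\in M\cap\delta$, $(\lambda,\xi)\notin Z$ and $Z$ is null below $(\lambda,\xi)$.
\item $T_M$ is a promise over $\delta$, and $T_M\restriction\xi=T_{M_\xi}$ for all $\xi\in M\cap\delta$.
\item Let $Z\supseteq T_M$ be a promise over $\delta$ that is null below $(\lambda,\xi)$ for all $\xi\in M\cap\delta$. Then there is $Z^*\in M$ with $Z\cap M\s Z^*\s Z$.
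\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\gamma<\lambda$, the cells of $Z$ of height $\gamma$ form an element of $M$ of size ${<}\kappa$, hence a subset of $M$. For $\xi\in M\cap\delta$, there is a witness in $M_\xi$ to $Z$ being null in column $\xi$. It yields both remaining assertions.

(2) $T_M$ is covered by fewer than $\lambda^\dagger$ promises and has no cells of height ${<}\lambda$, so it is a promise. The promises over $\xi$ in $M_\xi$ are exactly the restrictions of the promises over $\delta$ in $M$.

(3) By Lemma~\ref{models}(2), let $Z^*\in M$ be a set of cells in columns below $\delta$ with $Z^*\cap M=Z\cap M$. For $\gamma<\lambda$, the cells of $Z\cap M$ of height $\gamma$ form a set of size less than $\gamma^\dagger\le\lambda$. This set is in $M$, so by elementarity it is the set of all cells of $Z^*$ of height $\gamma$. For $\xi\in M\cap\delta$, a witness in $M_\xi$ to $Z$ being null below $(\lambda,\xi)$ shows that $M$ satisfies ``$Z^*$ is null in column $\xi$''. By elementarity, $Z^*$ is a promise. Its cells of height ${<}\lambda$ lie in $Z\cap M$, and the others lie in $T_M$.
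\end{proof}

The next lemma produces a promise that forces all future cells to come from models with prescribed contents.

\begin{lemma}\label{guard}
Let $\delta<\kappa^+$ and $\gamma_0<\kappa$. Let $\vec Y=\langle Y_\gamma\mid\gamma<\kappa\rangle$ be a continuous $\s$-increasing sequence of subsets of $H(\kappa^+)$ whose union covers $\delta$, with $|Y_\gamma|\le\gamma$ for every inaccessible $\gamma\in(\mu,\kappa)$.

Then there is a promise $W$ over $\delta$, with no cells of height ${\le}\gamma_0$, having the following property. For every cell $(\gamma,\xi)\notin W$ with $\gamma>\gamma_0$ and $\xi\in Y_\gamma\cap\delta$, there is $N\in\mathcal S_\xi$ of height $\gamma$ with $Y_\gamma\s N$ and $T_N\s W$.
\end{lemma}
\begin{proof}
Note that $\vec Y\in H(\kappa^+)$, and that if $\vec Y\in N\in\mathcal S_\xi$, then $N\cap\delta\s Y_{\lambda_N}\s N$.

Call a cell $x=(\gamma,\xi)$ \emph{relevant} iff $\gamma>\gamma_0$ and $\xi\in Y_\gamma\cap\delta$. Let $X$ be the set of relevant $x$ for which there is $N^x\in\mathcal S_\xi$ of height $\gamma$ with $\vec Y\in N^x$, and choose such models. Let $W_0$ be the set of the other relevant cells, and put
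$$W:=W_0\cup\bigcup\nolimits_{x\in X}T_{N^x}.$$
We need only check that $W$ is a promise. For inaccessible $\gamma>\mu$, at most $\gamma$ relevant cells have height ${\le}\gamma$. So $W$ has fewer than $\gamma^\dagger$ cells of height $\gamma$.

Fix a column $\zeta<\delta$. For $x\in X$, let $A_x$ witness that $T_{N^x}$ is null in column $\zeta$. Let $A$ be the pair consisting of $\vec Y$ and the sequence $\langle\{A_x\mid x\in X\text{ has height }\gamma\}\mid\gamma<\kappa\rangle$. Suppose that $A\in N\in\mathcal S_\zeta$, and put $\gamma:=\lambda_N$. Then $(\gamma,\zeta)\notin W_0$. Also, $(\gamma,\zeta)\notin T_{N^x}$ for every $x\in X$:

$\br$ If $x$ has height ${<}\gamma$, this is because $A_x\in N$.

$\br$ If $x$ has height $\gamma$, then $\zeta\in N\cap\delta\s Y_\gamma\s N^x$, and Lemma~\ref{tails}(1) applies.

$\br$ If $x$ has height ${>}\gamma$, then $T_{N^x}$ has no cells of height $\gamma$.
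\end{proof}

\section{The forcing}\label{sec:forcing}

\begin{defn}
A coloring $c:[\kappa]^2\to2$ is \emph{rich} iff for every cofinal $A\s\kappa$ there is $\gamma<\kappa$ such that, for every $b\in[\kappa\setminus\gamma]^{<\mu}$, some $\alpha\in A\cap\gamma$ satisfies $c[\{\alpha\}\times b]\s\{0\}$.
\end{defn}

Each $\dot c_\xi$ will be forced to be rich. Column $\xi$ of the forcing adds $\mu$ many $0$-homogeneous sets for $\dot c_\xi$, indexed by the nonzero ordinals below $\mu$. The index $0$ is reserved for cells that serve only as side conditions.

\begin{defn}
For $\delta\le\kappa^+$, $\PP_\delta$ consists of all triples $p=(k^p,s^p,Z^p)$ such that:
\begin{enumerate}
\item[(P1)] $k^p$ is a condition in the L\'evy collapse $\col(\mu,{<}\kappa)$.
\item[(P2)] $s^p$ is a function from a set of cells in columns below $\delta$ to $\mu$. Fewer than $\mu$ heights occur in $\dom(s^p)$, and there are fewer than $\gamma^\dagger$ cells of each height $\gamma$. Fewer than $\mu$ cells are \emph{marked}, that is, receive a nonzero value.
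\item[(P3)] If $x\in\dom(s^p)$ and $y$ is a subcell of $x$, then $y\in\dom(s^p)$ and $s^p(y)=0$.
\item[(P4)] $Z^p$ is a promise over $\delta$ that is disjoint from $\dom(s^p)$ and is null below every cell of $\dom(s^p)$.
\item[(P5)] If $\alpha<\beta$ and $s^p(\alpha,\xi)=s^p(\beta,\xi)\neq0$, then $p\restriction\xi$ is a condition in $\PP_\xi$ forcing that $\dot c_\xi(\alpha,\beta)=0$.
\end{enumerate}
Here $p\restriction\xi$ is obtained by discarding all cells in columns ${\ge}\xi$ from $s^p$ and $Z^p$. Inclusions, unions and intersections with models are taken coordinatewise, and $q\le p$ iff $q\supseteq p$.
\end{defn}

Thus $\PP_\xi\s\PP_\delta$ for $\xi<\delta$, and $\PP:=\PP_{\kappa^+}$ is the union of the earlier posets.

The following observation will be used to verify (P5). Suppose that a triple $q$ satisfies (P1)--(P4), and that for all $\alpha,\beta,\xi$ as in (P5), some condition of $\PP_\xi$ included in $q$ forces $\dot c_\xi(\alpha,\beta)=0$. Then, by induction on $\xi$, every $q\restriction\xi$ is a condition, and so is $q$.

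\begin{lemma}\label{basic}
Let $\xi\le\delta\le\kappa^+$.
\begin{enumerate}
\item If $p\in\PP_\delta$, $q\in\PP_\xi$ and $q\le p\restriction\xi$, then $q\cup p\in\PP_\delta$. So $\PP_\xi$ is a regular subposet of $\PP_\delta$.
\item The union of a directed family of fewer than $\mu$ conditions is a condition.
\item $\PP_\delta$ has the $\kappa^+$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The triple $q\cup p$ agrees with $q$ in columns below $\xi$ and with $p$ in the others, so (P1)--(P4) are clear. The observation gives (P5).

(2) All heights exceed $\mu$. So (P1)--(P4) follow from directedness and the closure properties of null sets, and the observation gives (P5).

(3) Given $\kappa^+$ many conditions, we may assume that they have the same $k^p$, and that one $\gamma<\kappa$ bounds the heights in all the sets $\dom(s^p)$. The cells of height ${\le}\gamma$ in $\dom(s^p)\cup Z^p$ occupy a set $C^p$ of fewer than $\kappa$ columns. By the $\Delta$-system lemma and counting, there are two of the conditions, $p$ and $q$, that agree on all cells of height ${\le}\gamma$ in the columns of $C^p\cap C^q$. In each column, then, up to height $\gamma$, either $p$ and $q$ agree or one of them is empty. It follows that $p\cup q$ is a condition.
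\end{proof}

We can now complete the recursion. Fix a list $\langle h_\xi\mid\xi<\kappa^+\rangle$ in which every element of $H(\kappa^+)$ occurs cofinally often. If $h_\xi$ is a $\PP_\xi$-name, let $\dot c_\xi$ name the coloring that is $h_\xi$ when $h_\xi$ is a rich coloring, and is constantly $0$ otherwise. If $h_\xi$ is not a $\PP_\xi$-name, let $\dot c_\xi$ name the constant $0$. By Lemma~\ref{basic}(3), we may take $\dot c_\xi\in H(\kappa^+)$. In all cases, $\dot c_\xi$ is forced to be rich.

\begin{defn}
For $M\in\mathcal S_\delta$, let $m_M:=(\emptyset,s,T_M)$, where $s$ is constantly $0$ on $\{\lambda_M\}\times(M\cap\delta)$.
\end{defn}

By Lemmas \ref{models} and \ref{tails}, $m_M\in\PP_\delta$, and $m_M\restriction\xi=m_{M_\xi}$ for all $\xi\in M\cap\delta$.

\begin{lemma}\label{trace}
Let $M\in\mathcal S_\delta$ have height $\lambda$, and let $r\le m_M$ in $\PP_\delta$.
\begin{enumerate}
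\item There is a triple $r^*\in M$ with $r\cap M\s r^*\s r$.
\item If $Z\in M$ is a promise over $\delta$, then $Z\setminus Z^r$ is a subset of $M$, and it is null below every cell of $\dom(s^r)\setminus M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets $k^r\cap M$ and $s^r\cap M$ have size less than $\lambda$, so they are in $M$. For the third coordinate, use Lemma~\ref{tails}(3).

(2) As $T_M\s Z^r$, all cells of $Z\setminus Z^r$ have height ${<}\lambda$, and so they are in $M$. Let $(\gamma,\xi)\in\dom(s^r)\setminus M$. If $\xi\notin M$, then $Z\setminus Z^r$ has no cells in column $\xi$. If $\gamma>\lambda$, then its heights are bounded below $\gamma$. Otherwise $\xi\in M$ and $\gamma=\lambda$, and Lemma~\ref{tails}(1) applies.
\end{proof}

\begin{defn}
Let $M\in\mathcal S_\delta$ have height $\lambda$, let $r\le m_M$, and let $p\in\PP_\delta\cap M$. A \emph{task} of $(r,p)$ is a triple $(\alpha,\beta,\xi)$ such that $\alpha<\lambda<\beta$ and $s^p(\alpha,\xi)=s^r(\beta,\xi)\neq0$. Its \emph{height} is $\alpha$. It is \emph{done} iff $r\restriction\xi$ forces $\dot c_\xi(\alpha,\beta)=0$, and is \emph{pending} otherwise.
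\end{defn}

\begin{lemma}\label{union}
In the setting of this definition, if $r\cap M\s p$ and all tasks of $(r,p)$ are done, then $r\cup p\in\PP_\delta$. In particular, $m_M\cup p\in\PP_\delta$ for all $p\in\PP_\delta\cap M$.
\end{lemma}
\begin{proof}
Both $k^p$ and $s^p$ are subsets of $M$, and so is $Z^p\setminus Z^r$, by Lemma~\ref{trace}(2). As $r\cap M\s p$, the first two coordinates of $r\cup p$ are functions, and (P1)--(P3) hold.

For (P4), let $x\in\dom(s^r\cup s^p)$. If $x\in M$, then $x\in\dom(s^p)$, and in the column of $x$, up to and including $x$, we have $Z^r\s Z^p$. So $Z^r\cup Z^p$ omits $x$ and is null below it. If $x\notin M$, then $x\in\dom(s^r)$, and the same conclusion follows from Lemma~\ref{trace}(2).

For (P5), suppose that $(\alpha,\xi)$ and $(\beta,\xi)$ have the same nonzero value, where $\alpha<\beta$. If $\xi\notin M$ or $\alpha\ge\lambda$, both cells belong to $r$. If $\xi\in M$ and $\beta<\lambda$, both belong to $p$. In the remaining case $\beta\ne\lambda$, because $s^r(\lambda,\xi)=0$. So $(\alpha,\beta,\xi)$ is a task, and it is done.
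\end{proof}

\section{Generic conditions}\label{sec:generic}

\begin{thm}\label{generic}
For all $\delta<\kappa^+$ and $M\in\mathcal S_\delta$, the condition $m_M$ is $(M,\PP_\delta)$-generic.
\end{thm}
\begin{proof}
We use induction on $\delta$. Fix $M\in\mathcal S_\delta$, and put $\lambda:=\lambda_M$. Let $D\in M$ be dense and open in $\PP_\delta$, and let $r_0\le m_M$ be in $D$. We must find an element of $D\cap M$ that is compatible with $r_0$. Fix $\gamma_0<\lambda$ bounding the heights of the cells in $\dom(s^{r_0})\cap M$.

Let $\Theta$ be a large regular cardinal. Choose a continuous increasing chain $\langle\NN_\gamma\mid\gamma\le\lambda\rangle$ of elementary submodels of $H(\Theta)$ such that:
\begin{itemize}
\item $\kappa,B_\delta,M,r_0\in\NN_0$ and $|\NN_0|=\mu$;
\item $V_\gamma\cup{}^{<\mu}\NN_\gamma\s\NN_{\gamma+1}$ and $|\NN_{\gamma+1}|\le(|\NN_\gamma|+|V_\gamma|)^\mu$.
\end{itemize}
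For inaccessible $\gamma\in(\mu,\lambda]$, the model $\NN_\gamma$ has size $\gamma$, includes $V_\gamma$, and is closed under ${<}\mu$-sequences. In particular, if a condition belongs to such an $\NN_\gamma$, then so do the columns of its marked cells. For $\gamma\le\lambda$, put
$$Y_\gamma:=\NN_\gamma\cap M\cap H(\kappa^+).$$

\begin{claim}\label{cguard}
There is a promise $W\in M$ over $\delta$, with no cells of height ${\le}\gamma_0$, having the following property. Suppose that $\eta\le\delta$, $p\in\PP_\eta\cap M$, $W\restriction\eta\s Z^p$, and $(\gamma,\xi)\in\dom(s^p)$ with $\gamma>\gamma_0$ and $\xi\in\NN_\gamma$. Then there is $N\in\mathcal S_\xi$ of height $\gamma$ such that $Y_\gamma\s N$ and $p\restriction\xi\le m_N$.
\end{claim}
\begin{proof}
For $\gamma<\lambda$, the set $Y_\gamma$ is a subset of $M$ of size ${<}\lambda$, hence an element of $M$. Also $M\cap\delta\s e_\delta[\lambda]\s Y_\lambda$. By Lemma~\ref{models}(2) and elementarity, $\langle Y_\gamma\mid\gamma<\lambda\rangle$ is an initial segment of a sequence $\vec Y\in M$ satisfying the hypothesis of Lemma~\ref{guard}. By elementarity again, we may take $W\in M$ as in the conclusion of that lemma.

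Given $p$ and $(\gamma,\xi)$, we have $\xi\in Y_\gamma$, and $(\gamma,\xi)\notin W$ by (P4). So there is $N\in\mathcal S_\xi$ of height $\gamma$ with $Y_\gamma\s N$ and $T_N\s W\restriction\xi\s Z^p$. Together with (P3), this gives $p\restriction\xi\le m_N$.
\end{proof}

For $\eta\in M\cap(\delta+1)$, call $(r,p)$ a \emph{good $\eta$-pair} iff:
\begin{enumerate}
\item[(G1)] $r\le m_{M_\eta}$ in $\PP_\eta$, $p\in\PP_\eta\cap M$, $r\cap M\s p$, and $W\restriction\eta\s Z^p$;
\item[(G2)] if $(r,p)$ has a pending task of height $\alpha$, then $\alpha>\gamma_0$ and $r\in\NN_\alpha$.
\end{enumerate}
Pairs are ordered coordinatewise. Each pair has fewer than $\mu$ tasks, and a task that is done remains done in every extension.

The union $(r,p)$ of a decreasing sequence $\langle(r_i,p_i)\mid i<\nu\rangle$ of good $\eta$-pairs, with $\nu<\mu$, is again good. Indeed, (G1) is clear. A pending task of $(r,p)$, of height $\alpha$, is a pending task of $(r_i,p_i)$ for all large $i$. So $\alpha>\gamma_0$, and $r_i\in\NN_\alpha$ for all large $i$. Since $\alpha$ is an inaccessible above $\mu$, it follows that $r\in\NN_\alpha$.

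\begin{claim}\label{cstart}
There is $p_0\in D\cap M$ such that $(r_0,p_0)$ is a good $\delta$-pair.
\end{claim}
\begin{proof}
By Lemma~\ref{trace}(2) and the choice of $\gamma_0$, the triple $r_1:=(k^{r_0},s^{r_0},Z^{r_0}\cup W)$ is a condition. It belongs to $D$, since $D$ is open. Let $r_0^*$ be given by Lemma~\ref{trace}(1). Let $C$ be the set of columns in $M$ in which $r_0$ has a marked cell, and let $t$ be the restriction of $s^{r_0}$ to $(\gamma_0+1)\times C$. Both $C$ and $t$ are in $M$.

The condition $r_1$ witnesses the following statement, whose parameters are in $M$: there is $p\in D$ such that $r_0^*\s p$, $W\s Z^p$, and the restriction of $s^p$ to $(\gamma_0+1)\times C$ is $t$. Let $p_0\in M$ be such a $p$. Then (G1) holds. If $(\alpha,\beta,\xi)$ is a task with $\alpha\le\gamma_0$, then $s^{r_0}(\alpha,\xi)=s^{p_0}(\alpha,\xi)$, so the task is done by (P5) for $r_0$. As $r_0\in\NN_0$, (G2) holds as well.
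\end{proof}

The main step is to carry out a lowest pending task without losing goodness.

\begin{claim}\label{cstep}
Suppose that $(r,p)$ is a good $\eta$-pair, that $(\alpha,\beta,\xi)$ is a pending task of least height, and that $r\restriction\xi$ and $p\restriction\xi$ are compatible. Then the task is done in some good $\eta$-pair extending $(r,p)$.
\end{claim}
\begin{proof}
By (G2), $\alpha>\gamma_0$ and $r\in\NN_\alpha$. Hence $\NN_\alpha$ contains $\xi$ and the set
$$b:=\{\beta'>\lambda\mid(\beta',\xi)\text{ is marked in }r\}.$$
Let $\alpha'$ be the least ordinal above $\alpha$ with $(\alpha',\xi)\in\dom(s^p)$. If there is none, let $\alpha':=\lambda$.

Let $G\s\PP_\xi$ be generic over $V$, with $r\restriction\xi,p\restriction\xi\in G$. Put $\bar\PP:=\PP_\xi\cap M$ and $\bar G:=G\cap M$. We use these only to prove the existence of two conditions in $V$.

\smallskip
\emph{Step 1: Genericity.}
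By Lemma~\ref{models}(2), every maximal antichain of $\bar\PP$ has the form $A\cap M$, for a maximal antichain $A\in M$ of $\PP_\xi$. By the induction hypothesis for $M_\xi$, every generic filter containing $m_{M_\xi}$ meets $A\cap M$. Therefore $\bar G$ is $\bar\PP$-generic over $V$, and $M[G]\cap\kappa=\lambda$.

It also follows that every $v\le m_{M_\xi}$ in $\PP_\xi$ has a \emph{residue}, meaning some $w\in\bar\PP$ all of whose extensions in $\bar\PP$ are compatible with $v$. Otherwise, the conditions incompatible with $v$ would be dense in $\bar\PP$, and a generic filter containing $v$ would contain one of them.

Let $\gamma\in\{\alpha,\alpha'\}$. There is $N\in\mathcal S_\xi$ of height $\gamma$ with $Y_\gamma\s N$ and $m_N\in G$: use Claim~\ref{cguard} if $\gamma<\lambda$, and take $N:=M_\xi$ if $\gamma=\lambda$. In particular, $\NN_\gamma\cap\lambda=\gamma$.

Consider a maximal antichain $A\cap M$ of $\bar\PP$ that belongs to $\NN_\gamma$, with $A\in M$ as above. By the $\kappa^+$-cc and elementarity, there is a surjection $g:\kappa\to A$ in $Y_\gamma$, and hence in $N$. By the induction hypothesis for $N$, the filter $G$ meets $A\cap N=g[\gamma]$, which is a subset of $\NN_\gamma\cap M$. Thus $\bar G$ is generic over $\NN_\gamma$, and so
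\begin{equation}\label{nonew}
\NN_\gamma[\bar G]\prec H(\Theta)[\bar G]\quad\text{and}\quad\NN_\gamma[\bar G]\cap V=\NN_\gamma,\qquad\text{for }\gamma\in\{\alpha,\alpha'\}.
\end{equation}

\smallskip
\emph{Step 2: The quotient.}
In $V[\bar G]$, let $Q$ be the set of all $u\le m_{M_\xi}$ in $\PP_\xi$ that are compatible with every element of $\bar G$. Every element of $G$ below $m_{M_\xi}$ is in $Q$. We need two properties of a condition $u\in Q$.
\begin{enumerate}
\item[(Q1)] There is $w\in\bar G$ with $u\cap M\s w$.
\item[(Q2)] For every $w\in\bar G$, some $v\in Q$ extends both $u$ and $w$.
\end{enumerate}
For (Q1), let $u^*\in M$ be given by Lemma~\ref{trace}(1). The set of conditions that either include $u^*$ or have no extension including $u^*$ is dense and is in $M$. Let $w\in\bar G$ belong to it. As $w$ is compatible with $u$, and $u\supseteq u^*$, the first alternative holds.

For (Q2), let $w_1\le w$ in $\bar\PP$ be compatible with $u$, and pick $v\le u,w_1$. A residue of $v$ is compatible with $w_1$, and by elementarity they have a common extension in $\bar\PP$. This extension is again a residue of $v$. So, densely below $w$ in $\bar\PP$, a condition is either incompatible with $u$ or a residue of some $v\le u,w$. Hence $\bar G$ contains a residue of such a $v$, and this $v$ is in $Q$.

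\smallskip
\emph{Step 3: Obtaining the color.}
In $V[\bar G]$, let $E$ be the set of all $\epsilon<\lambda$ such that no $u\le r\restriction\xi$ in $Q$ forces $\dot c_\xi[\{\epsilon\}\times b]=\{0\}$. We show that $E$ is bounded in $\lambda$.

Suppose not. Take a $\bar\PP$-name for $E$ consisting of pairs $(\check\epsilon,w)$ with $\epsilon<\lambda$ and $w\in\bar\PP$. By Lemma~\ref{models}(2), it is the intersection with $M$ of a $\PP_\xi$-name, lying in $M$, for a subset of $\kappa$. As $G$ is generic over $M$, that name evaluates to a set $E^*\in M[G]$ with $E^*\cap\lambda=E$. Since $M[G]\cap\kappa=\lambda$, the set $E^*$ is cofinal in $\kappa$.

The coloring $c$ named by $\dot c_\xi$ is rich in $V[G]$. By elementarity, there is $\gamma\in M[G]\cap\kappa=\lambda$ witnessing this for $E^*$. As $b\in[\kappa\setminus\gamma]^{<\mu}$, some $\epsilon\in E^*\cap\gamma\s E$ satisfies $c[\{\epsilon\}\times b]=\{0\}$. This is forced by some $u\le r\restriction\xi$ in $G$. But then $u\in Q$, contradicting $\epsilon\in E$.

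Now $E\in\NN_\alpha[\bar G]$, so \eqref{nonew} gives $\sup(E)\in\NN_\alpha\cap\lambda=\alpha$. In particular, $\alpha\notin E$. By \eqref{nonew} for $\alpha'$, there is $u_0\in Q\cap\NN_{\alpha'}$ below $r\restriction\xi$ that forces $\dot c_\xi[\{\alpha\}\times b]=\{0\}$.

\smallskip
\emph{Step 4: Back and forth.}
Still in $V[\bar G]$, we build decreasing sequences $\langle u_n\mid n<\omega\rangle$ in $Q\cap\NN_{\alpha'}$ and $\langle w_n\mid n<\omega\rangle$ in $\bar G$. Given $u_n$, use (Q1) to choose $w_n\in\bar G$, below $p\restriction\xi$ and the earlier $w_i$'s, with $u_n\cap M\s w_n$.

Let $t_n$ be the restriction of $s^{w_n}$ to the marked cells whose height is below $\alpha'$ and whose column is in $\NN_{\alpha'}$. This is a subset of $\NN_{\alpha'}$ of size ${<}\mu$ lying in $V$, so $t_n\in\NN_{\alpha'}$. By (Q2), some $v\le u_n$ in $Q$ satisfies $t_n\s s^v$. By \eqref{nonew}, we may choose such a $v$ in $\NN_{\alpha'}$, and we let $u_{n+1}:=v$.

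Since $\bar\PP$ is countably closed, both sequences are in $V$. Put $u:=\bigcup_n u_n$ and $w:=\bigcup_n w_n$. These are conditions in $\PP_\xi$, and the following hold in $V$:
\begin{enumerate}
\item[(i)] $u\in\NN_{\alpha'}$, $u\le r\restriction\xi$, $w\in M$, $w\le p\restriction\xi$, and $u\cap M\s w$;
\item[(ii)] $u$ forces that $\dot c_\xi[\{\alpha\}\times b]=\{0\}$;
\item[(iii)] if $(\gamma,\zeta)$ is marked in $w$, $\gamma<\alpha'$ and $\zeta\in\NN_{\alpha'}$, then $s^u(\gamma,\zeta)=s^w(\gamma,\zeta)$.
\end{enumerate}

\smallskip
\emph{Step 5: The new pair.}
Let $r':=u\cup r$ and $p':=w\cup p$. By (i) and Lemma~\ref{basic}(1), the pair $(r',p')$ satisfies (G1), and $r'\in\NN_{\alpha'}$. By (ii), the given task is done. For (G2), it suffices to show that no task of height below $\alpha'$ is pending. Suppose that $(\alpha_1,\beta_1,\zeta)$ is a pending task of $(r',p')$ with $\alpha_1<\alpha'$.

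$\br$ Suppose that $\zeta<\xi$. As $(\beta_1,\zeta)$ is marked in $u$, we have $\zeta\in\NN_{\alpha'}$. By (iii), $s^u(\alpha_1,\zeta)=s^u(\beta_1,\zeta)$. So the task is done, by (P5) for $u$. This is a contradiction.

In the remaining cases, $(\alpha_1,\beta_1,\zeta)$ is already a pending task of $(r,p)$. Hence $\alpha\le\alpha_1<\alpha'$ and $\zeta\in\NN_\alpha$.

$\br$ Suppose that $\zeta=\xi$. Then $\alpha_1=\alpha$, by the choice of $\alpha'$. As $\beta_1\in b$, the task is done by (ii). This is a contradiction.

$\br$ Suppose that $\zeta>\xi$. By Claim~\ref{cguard}, some $N\in\mathcal S_\zeta$ of height $\alpha_1$ includes $Y_{\alpha_1}$, and so contains $\xi$. Thus $(\alpha_1,\xi)$ is a subcell of $(\alpha_1,\zeta)$. By (P3), $(\alpha_1,\xi)$ is an unmarked cell of $\dom(s^p)$. The choice of $\alpha'$ gives $\alpha_1=\alpha$. But $(\alpha,\xi)$ is marked in $p$, a contradiction.
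\end{proof}

\begin{claim}\label{cfinish}
For every $\eta\in M\cap(\delta+1)$, the two conditions of any good $\eta$-pair are compatible.
\end{claim}
\begin{proof}
We use induction on $\eta$. For $\alpha\le\lambda$, consider the statement:
\begin{enumerate}
\item[$(*)_\alpha$] every task of height ${<}\alpha$ of a good $\eta$-pair is done in some good extension of that pair.
\end{enumerate}
If $(*)_\alpha$ holds, then every good $\eta$-pair has a good extension with no pending tasks of height ${<}\alpha$. To see this, attend to all of its tasks of height ${<}\alpha$ in fewer than $\mu$ steps, taking unions at limits. Then repeat this $\omega$ times, and take the union.

We prove $(*)_\alpha$ by induction on $\alpha$. The zero and limit cases are trivial. Assume $(*)_\alpha$, and let $(\alpha,\beta,\xi)$ be a task of a good $\eta$-pair. Extend this pair to a good pair $(r,p)$ with no pending tasks of height ${<}\alpha$. If the task is still pending, then $\alpha>\gamma_0$ and $r,\xi\in\NN_\alpha$. So $r\restriction\xi\in\NN_\alpha$, and $(r\restriction\xi,p\restriction\xi)$ is a good $\xi$-pair. As $\xi<\eta$, its two conditions are compatible, and Claim~\ref{cstep} applies. This proves $(*)_{\alpha+1}$.

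By $(*)_\lambda$, every good $\eta$-pair has a good extension with no pending tasks at all. Lemma~\ref{union}, applied to $M_\eta$, now provides a common extension.
\end{proof}

By Claims \ref{cstart} and \ref{cfinish}, $r_0$ is compatible with an element of $D\cap M$.
\end{proof}

\section{The generic extension}\label{sec:extension}

\begin{thm}\label{homog}
$\PP$ is ${<}\mu$-directed-closed. It forces that $\mu^{<\mu}=\mu$, that $\kappa=\mu^+$, and that every rich coloring has a $0$-homogeneous set of size $\kappa$.
\end{thm}
\begin{proof}
Closure is Lemma~\ref{basic}(2). Let $G\s\PP$ be generic, and put $G_\xi:=G\cap\PP_\xi$. By the $\kappa^+$-cc, every subset of $\kappa$ in $V[G]$ has a name in $H(\kappa^+)$, and this is a $\PP_\xi$-name for all large $\xi<\kappa^+$.

Suppose that $p\in\PP_\xi$ forces $\dot f$ to be a function from some $\nu<\kappa$ to $\kappa$. We may assume that $\dot f\in H(\kappa^+)$. Pick $M\in\mathcal S_\xi$ containing $p,\dot f$ and $\nu$. By Lemma~\ref{union} and Theorem~\ref{generic}, $p\cup m_M$ is a condition forcing that the range of $\dot f$ is included in $\lambda_M$. So $\kappa$ is regular in every $V[G_\xi]$, and hence in $V[G]$. As $\PP$ is ${<}\mu$-closed and adds a generic for $\col(\mu,{<}\kappa)$, we get $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$.

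Let $c\in V[G]$ be rich. Find $\xi$ such that $h_\xi$ is a $\PP_\xi$-name for $c$. Richness passes down to $V[G_\xi]$, so $\dot c_\xi$ is interpreted as $c$. For $0<\nu<\mu$, put
$$H_\nu:=\{\alpha<\kappa\mid s^p(\alpha,\xi)=\nu\text{ for some }p\in G\}.$$
By (P5), each $H_\nu$ is $0$-homogeneous for $c$. It remains to show that their union is cofinal in $\kappa$, for then one of them has size $\kappa$.

Let $p\in\PP_{\xi+1}$ and $\gamma<\kappa$. Pick $M\in\mathcal S_{\xi+1}$ containing $p$ and $\gamma$, and pick a nonzero $\nu<\mu$ outside the range of $s^p$. In the condition $p\cup m_M$, change the value of the cell $(\lambda_M,\xi)$ from $0$ to $\nu$. This cell is not a subcell of any cell in a column ${\le}\xi$, and no other cell has the value $\nu$. So the result is a condition in $\PP_{\xi+1}$. It extends $p$ and puts $\lambda_M>\gamma$ into $H_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
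By Laver's theorem \cite{Lav78}, with the preparation starting above $\mu$, a ${<}\mu$-directed-closed forcing makes the supercompactness of $\kappa$ indestructible under ${<}\kappa$-directed-closed forcing. After adding a Cohen subset of $\kappa^+$, we also have $2^\kappa=\kappa^+$. Now force with $\PP$, and let $c:[\mu^+]^2\to2$ be a coloring in the extension.

If $c$ is rich, Theorem~\ref{homog} gives alternative (1). Otherwise, there is a cofinal $A'\s\mu^+$ such that, for every $\gamma$, some $b_\gamma\in[\mu^+\setminus\gamma]^{<\mu}$ satisfies $1\in c[\{\alpha\}\times b_\gamma]$ for all $\alpha\in A'\cap\gamma$. By recursion on $i<\mu^+$, choose $\alpha_i\in A'$ above all the earlier sets $b_{\gamma_j}$, and then $\gamma_i>\alpha_i$. The sets $A:=\{\alpha_i\mid i<\mu^+\}$ and $\mathcal B:=\{b_{\gamma_i}\mid i<\mu^+\}$ witness alternative (2).

Finally, suppose that $c$ witnesses $\pr_1(\mu^+,\mu^+,2,\mu)$. By Lemma~\ref{dense}, applied to families of singletons, $c$ is rich. So it has a cofinal $0$-homogeneous set $H$. Then the family $\{\{\alpha\}\mid\alpha\in H\}$ never realizes the color $1$, a contradiction. By Theorem~\ref{equiv}, $\pl_2(\mu^+,\Gamma,\mu)$ fails as well, for every stationary $\Gamma$.
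\end{proof}

\begin{proof}[Proof of Theorem~C]
For Clause~(1), apply Theorem~B with $\mu:=\aleph_1$. For Clause~(2), apply it with any inaccessible $\mu$ below the supercompact. A ${<}\mu$-closed forcing keeps $\mu$ inaccessible.
\end{proof}

Theorems A and B together give the following.

\begin{cor}
In the model of Theorem~B, $\mathfrak b_\mu>\mu^+$, both $\stick(\mu^+)$ and $\square(\mu^+)$ fail, and every stationary subset of $E^{\mu^+}_{<\mu}$ reflects.\qed
\end{cor}

The consistency strength of the failure of $\pr_1(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$ now lies between a weakly compact cardinal and a supercompact one.

\begin{q}
Does a weakly compact cardinal suffice?
\end{q}

\end{document}
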